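\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Ml}{M_{\mathrm{lac}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[$A_1$ type conditions for spherical maximal operators]{$A_1$ type conditions and optimality\\ for the lacunary and the full spherical maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimensions $n\ge3$ the lacunary spherical maximal operator is bounded on $L^p(w)$ for all $p>1$ whenever $\Ml w\lesssim w$, and that the corresponding conjecture for the full maximal operator is false in every dimension. For $n\ge3$ and $p\ge2$ we also characterize the $A_1$ weights for which the full operator is bounded on $L^p(w)$.
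\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge2$, and let $\sigma_t$ be the normalized surface measure on the sphere $\{x\in\RR^n:|x|=t\}$. To a set of radii $E\subset(0,\infty)$ we associate the operator
$$
M_Ef=\sup_{t\in E}\,\sigma_t*|f|.
$$
The choice $E=(0,\infty)$ gives the full spherical maximal operator $M$, which is bounded on $L^p(\RR^n)$ exactly when $p>n/(n-1)$ \cite{St,Bo}. The choice $E=\{2^k:k\in\ZZ\}$ gives the lacunary operator $\Ml$, which is bounded for all $p>1$ \cite{Ca}.

This paper concerns general weights. If the Hardy--Littlewood maximal function of $w$ is dominated by a multiple of $w$, that is, if $w\in A_1$, then the Hardy--Littlewood operator is bounded on $L^p(w)$ for every $p>1$. The spherical analogue of this fact goes back to the work of Duoandikoetxea and Vega \cite{DV} and is recorded as a conjecture at the end of Lacey's paper \cite{La}. In our notation it reads as follows.

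\begin{conj}\label{conj}
Let $w$ be a weight on $\RR^n$.
\begin{itemize}
\item[(i)] If $\Ml w\lesssim w$ a.e., then $\Ml$ is bounded on $L^p(w)$ for $1<p<\infty$.
\item[(ii)] If $Mw\lesssim w$ a.e., then $M$ is bounded on $L^p(w)$ for $n/(n-1)<p<\infty$.
\end{itemize}
\end{conj}

A broader problem, posed by Roos and Seeger \cite[Section 4]{RS}, is to characterize the weights for which $M_E$ is bounded on $L^p(w)$. We prove part (i) of the conjecture for $n\ge3$ and disprove part (ii) for all $n\ge2$. We also solve the characterization problem for $M$ within the class $A_1$ when $n\ge3$ and $p\ge2$.

\begin{bigthm}\label{thm:A}
Assume that $n\ge3$ and that $w$ is a weight with $\Ml w\le C_0w$ a.e. Then $\Ml$ is bounded on $L^p(w)$ for every $1<p<\infty$. Moreover,
\begin{equation}\label{LlogL}
w\big(\{\Ml\ind{F}>\lambda\}\big)\lesssim\frac1\lambda\log\Big(\frac2\lambda\Big)\,w(F),
\end{equation}
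uniformly in $0<\lambda<1$ and Borel sets $F\subset\RR^n$.
\end{bigthm}

\begin{bigthm}\label{thm:B}
Assume that $n\ge3$, $2\le p<\infty$ and $w\in A_1$. The following are equivalent.
\begin{itemize}
\item[(a)] $M$ is bounded on $L^p(w)$.
\item[(b)] $M$ is of restricted weak type $(p,p)$ with respect to $w$.
\item[(c)] One has
\begin{equation}\label{ball}
\frac{w(B(x,s))}{s}\lesssim\frac{w(B(x,r))}{r},\qquad x\in\RR^n,\quad 0<s\le r.
\end{equation}
\end{itemize}
The range of $p$ is optimal: for each $1\le p<2$ there is an $A_1$ weight satisfying \emph{(c)} but not \emph{(b)}.
\end{bigthm}

\begin{bigthm}\label{thm:C}
Let $p_n=\max\big\{\frac32,\frac{2n+1}{2n-2}\big\}$, so that $p_n>\frac{n}{n-1}$.
\begin{itemize}
\item[(a)] If $n\ge3$ and $Mw\lesssim w$ a.e., then $M$ is bounded on $L^p(w)$ for $2\le p<\infty$.
\item[(b)] If $n\ge2$ and $1\le p<p_n$, then there is a weight with $Mw\lesssim w$ for which $M$ is not of restricted weak type $(p,p)$.
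\end{itemize}
\end{bigthm}

The counterexamples in Theorems \ref{thm:B} and \ref{thm:C} are negative powers of the distance to a half-line.

We now compare these results with the literature. Power weights are well understood. Duoandikoetxea and Vega \cite{DV} proved that for $p>n/(n-1)$ the operator $M$ is bounded on $L^p(|x|^a)$ when $1-n<a<p(n-1)-n$. The endpoint $a=1-n$ was settled only recently, see Fraccaroli, Lee, Lei, Roos and Seeger \cite{FLLRS} and the references there. General sets of radii are treated in \cite{FRS}. On radial functions, power weights were studied in \cite{DMO,CNR}, and Nowak, Roncal and Szarek \cite{NRS} found the complete strong, weak and restricted weak type picture for the generalized spherical means.

For general weights, the results we know of give sufficient conditions. They come from interpolation with change of measure \cite{DV,CGG} or from sparse domination \cite{La}. Interpolation against the unweighted frequency localized bounds proves Conjecture \ref{conj}(i) with $L^p(w)$ replaced by $L^p(w^\theta)$, $0<\theta<1$. The difficulty is that no gain in the frequency is available at $\theta=1$. Condition \eqref{ball} has the same endpoint character: it holds for $|x|^{1-n}$ and for no higher power of this weight. In particular, Theorem \ref{thm:B} contains the case $n\ge3$, $p\ge2$ of the endpoint result for power weights.

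Our $L^2$ argument resembles the method of \cite{NRS}, which builds on \cite{DMO,CNR}. There one takes the kernel of the spherical means on radial functions and splits it according to the relative size of the variables. Each part is then dominated by a positive auxiliary operator whose weighted theory is known exactly, so that nothing is lost at the endpoints. We observe that for the ordinary means this radial kernel is $\sigma_t*\sigma_s$, which is also the kernel of $TT^*$ when $T$ linearizes $M_E$ on \emph{arbitrary} functions. For $s\simeq t$ it leads to a Riesz potential, and for $s\ll t$ to $M_E$ composed with an operator $H$ of dual Hardy type. This gives the $L^2$ theory.

To go below $p=2$ in Theorem \ref{thm:A}, we separate the centers at which $w$ is much larger than its average at the scale of the sphere. For these centers $H$ is small, so the corresponding spheres hardly overlap and an $L^1$ estimate applies. At the other centers the unweighted Fourier decay is enough.

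Several ingredients are classical. Bounding a maximal operator by means of $TT^*$ and an inequality of the form $N^2\lesssim N+1$ is the Kolmogorov--Seliverstov--Plessner method. Geometric $L^2$ arguments for spheres in dimensions $n\ge3$ appear, for instance, in \cite{Mi}. Lemma \ref{lem:P} is a variant of the Fefferman--Phong inequality \cite{Fe}, and Lemmas \ref{lem:L} and \ref{lem:S} are standard in the theory of lacunary maximal operators, cf.\ \cite{DR}.

Two questions are not answered here. We do not prove Conjecture \ref{conj}(i) in the plane, where $\sigma_t*\sigma_s$ is unbounded near tangencies. We also do not decide whether the implication in (ii) holds for $p_n\le p<2$ when $n\ge3$, or for $p\ge5/2$ when $n=2$.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:aux} introduces the auxiliary operators and states their properties. Section \ref{sec:glob} reduces $L^2(w)$ bounds to a single dyadic range of radii. Theorem \ref{thm:A} is proved in Section \ref{sec:A}. The positive parts of Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:suf}, and the negative parts in Section \ref{sec:nec}. The lemmas of Section \ref{sec:aux} are proved in Section \ref{sec:lem}.

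\medskip
\noindent\textbf{Notation.}
We write $w(F)=\int_Fw$, $\beta_r=|B(0,r)|^{-1}\ind{B(0,r)}$ and $w_r=\beta_r*w$. The side length of a cube $Q$ is $\ell(Q)$. Constants implicit in $\lesssim$ and $\simeq$ may depend on $n$, on the exponents, and on the constants in the hypotheses on $w$.

\medskip
\noindent\textbf{Basic terminology.}
All functions are Borel. A weight is a nonnegative locally integrable function that does not vanish a.e. The operator $M_E$ is of restricted weak type $(p,p)$ with respect to $w$ if $\lambda^pw(\{M_E\ind{F}>\lambda\})\lesssim w(F)$ for all $\lambda>0$ and all Borel sets $F$. An $L^p(w)$ bound for $M_R$ that is uniform in finite sets $R\subset E$ implies the same bound for $M_E$. Indeed, it passes to continuous and then to lower semicontinuous $f\ge0$ by monotone convergence, and to general $f$ by taking lower semicontinuous majorants.

\section{Auxiliary operators}\label{sec:aux}

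We use the following standard properties of a weight $w\in A_1$, see \cite[Chapter 7]{Gr}. After setting $w=\infty$ on a null set, for each fixed $\kappa\ge1$ we have
\begin{equation}\label{A1}
w_r(x)\lesssim w(y),\qquad w_r(x)\lesssim w_s(y),\qquad\text{whenever } |x-y|\le\kappa r,\ 0<s\le\kappa r.
\end{equation}
In particular $w\,dx$ is doubling, so the uncentered Hardy--Littlewood maximal operator $\mathcal M_w$ relative to $w\,dx$ is bounded on $L^2(w)$. Further, there is $\varepsilon\in(0,1)$ such that for all balls and cubes $B$
\begin{equation}\label{RH}
\frac1{|B|}\int_Bw^{1+\varepsilon}\lesssim\Big(\frac{w(B)}{|B|}\Big)^{1+\varepsilon}.
\end{equation}

\medskip
\noindent\underline{\textbf{The radial kernel.}}
The measure $\sigma_t*\sigma_s$ has the density
\begin{equation}\label{ker}
\sigma_t*\sigma_s(x)=c_n\frac{\big([(t+s)^2-|x|^2]\,[|x|^2-(t-s)^2]\big)^{(n-3)/2}}{(ts|x|)^{n-2}}\,\ind{\{|t-s|<|x|<t+s\}}.
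\end{equation}
Up to a constant, this is the kernel of the operator $U_{t,1}^{n/2-1,0}$ in \cite[Section 5]{NRS}.

\begin{lem}\label{lem:K}
Let $n\ge3$.
\begin{itemize}
\item[(a)] If $s,t\in[\rho,2\rho]$, then $\sigma_t*\sigma_s(x)\lesssim\rho^{1-n}|x|^{-1}\ind{\{|x|<4\rho\}}$.
\item[(b)] If $s\le t/4$, then $\sigma_t*\sigma_s\lesssim\sigma_t*\beta_{2s}$.
\item[(c)] One has $\beta_t\lesssim\sigma_t*\sigma_t$ a.e.
\end{itemize}
\end{lem}

\medskip
\noindent\underline{\textbf{The Hardy type operator $H$.}}
Let $R\subset(0,\infty)$ be finite and let $\tau\colon\RR^n\to R$ be Borel. For $g\ge0$ and $t\in R$ put $g_t=g\ind{\{\tau=t\}}$, and define
$$
Hg=\sum_{t\in R}\beta_{2t}*\Big(\frac{g_tw}{w_t}\Big).
$$

\begin{lem}\label{lem:H}
Let $w\in A_1$. The following bounds are uniform in $R$ and $\tau$.
\begin{itemize}
\item[(a)] $\|Hg\|_{L^2(w)}\lesssim\|g\|_{L^2(w)}$.
\item[(b)] If $\Lambda\ge1$ and $w(x)>\Lambda w_{\tau(x)}(x)$ for all $x\in U$, then $\|H\ind{U}\|_{L^2(w)}^2\lesssim\Lambda^{-\varepsilon}w(U)$.
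\end{itemize}
\end{lem}

\medskip
\noindent\underline{\textbf{The local potential $P_\rho$.}}
For $\rho=2^k$, $k\in\ZZ$, and $g\ge0$ define
$$
P_\rho g(x)=\frac1{\rho^{n-1}w_\rho(x)}\int_{|x-y|<4\rho}\frac{g(y)w(y)}{|x-y|}\,dy.
$$

\begin{lem}\label{lem:P}
If $w\in A_1$ satisfies \eqref{ball}, then $\int g\,(P_\rho g)\,w\lesssim\int g^2w$, uniformly in $\rho$.
\end{lem}

\medskip
\noindent\underline{\textbf{The operators $L_J$ and $S_J$.}}
Fix a smooth radial $\varphi\ge0$ with integral $1$ and support in $B(0,1)$, and let $\varphi_r=r^{-n}\varphi(\cdot/r)$. For an integer $J\ge1$ define
$$
L_Jf=\sup_{k\in\ZZ}\big|\sigma_{2^k}*\varphi_{2^{k-J}}*f\big|,\qquad
S_Jf=\Big(\sum_{k\in\ZZ}\big|\sigma_{2^k}*(f-\varphi_{2^{k-J}}*f)\big|^2\Big)^{1/2}.
$$

\begin{lem}\label{lem:L}
If $w\in A_1$ and $\Ml w\lesssim w$ a.e., then $w(\{L_Jf>\lambda\})\lesssim J\lambda^{-1}\int fw$ for all $\lambda>0$ and all bounded $f\ge0$ with bounded support.
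\end{lem}

\begin{lem}\label{lem:S}
One has $\|S_Jf\|_{L^2(dx)}^2\lesssim2^{-J}\|f\|_{L^2(dx)}^2$.
\end{lem}

\section{Reduction to a single scale}\label{sec:glob}

In this section $n\ge3$ and $w\in A_1$. Given $R$, $\tau$ and $g\ge0$ as in Section \ref{sec:aux}, we set
$$
G_t=\sigma_t*(g_tw),\qquad \Gamma=\sum_{t\in R}G_t.
$$
By Tonelli's theorem, for $f\ge0$,
\begin{equation}\label{dual}
\int(\sigma_{\tau(x)}*f)(x)\,g(x)w(x)\,dx=\int f\,\Gamma.
\end{equation}
For a given $f$ we can choose $\tau$ so that $(\sigma_{\tau(x)}*f)(x)=M_Rf(x)$. By duality it follows that
\begin{equation}\label{norm}
\|M_R\|_{L^2(w)\to L^2(w)}^2=\sup\Big\{\int\frac{\Gamma^2}{w}\;:\;\tau\colon\RR^n\to R,\ g\ge0,\ \|g\|_{L^2(w)}\le1\Big\}.
\end{equation}
By \eqref{A1} we have $w(y)\gtrsim w_s(x)$ when $|x-y|=s$. Therefore
\begin{equation}\label{move}
\frac{G_s}{w}\lesssim\sigma_s*\Big(\frac{g_sw}{w_s}\Big),\qquad\text{and hence}\qquad
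\int\frac{G_sG_t}{w}\lesssim\int g_tw\;\sigma_t*\sigma_s*\Big(\frac{g_sw}{w_s}\Big).
\end{equation}

\begin{lem}\label{lem:sep}
Uniformly in $R$, $\tau$ and $g$,
$$
\sum_{\substack{s,t\in R\\ s\le t/4}}\int\frac{G_sG_t}{w}\lesssim\int g\,M_R(Hg)\,w.
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:K}(b), in \eqref{move} we may replace $\sigma_t*\sigma_s$ by $\sigma_t*\beta_{2s}$. The sum over $s$ is then controlled by $\int g_tw\;\sigma_t*Hg\le\int g_tw\,M_R(Hg)$. Now sum over $t$.
\end{proof}

\begin{propo}\label{prop:glob}
Let $E\subset(0,\infty)$. Assume that the operators $M_{E\cap[2^k,2^{k+1})}$, $k\in\ZZ$, have norms at most $N_0$ on $L^2(w)$. Then $M_E$ is bounded on $L^2(w)$, with norm $\lesssim N_0+1$.
\end{propo}

\begin{proof}
It suffices to consider a finite set $R\subset E$ for which $R_k=R\cap[2^k,2^{k+1})$ is nonempty only for $k$ in one residue class modulo $3$. The norm $N$ of $M_R$ on $L^2(w)$ is finite, since only finitely many $R_k$ occur. If $s<t$ lie in different sets $R_k$, then $s\le t/4$. Thus
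$$
\int\frac{\Gamma^2}w\le\sum_k\int\Big(\sum_{t\in R_k}G_t\Big)^2\frac1w+2\sum_{s\le t/4}\int\frac{G_sG_t}w.
$$
Let $\|g\|_{L^2(w)}\le1$. By \eqref{norm} applied to $R_k$, the first sum is at most
$$
N_0^2\sum_k\|g\ind{\{\tau\in R_k\}}\|_{L^2(w)}^2\le N_0^2.
$$
By Lemma \ref{lem:sep}, the Cauchy--Schwarz inequality and Lemma \ref{lem:H}(a), the second sum is at most $CN$. Hence $N^2\le N_0^2+CN$, and so $N\le N_0+C$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Let $t=2^k$. Lemma \ref{lem:K}(c) and the hypothesis give $w_t\lesssim\sigma_t*\sigma_t*w\le C_0^2w$ a.e. Consequently $w\in A_1$. By the Cauchy--Schwarz inequality,
$$
\int(\sigma_t*f)^2w\le\int f^2\,(\sigma_t*w)\le C_0\int f^2w,\qquad f\ge0.
$$
Proposition \ref{prop:glob} now shows that
\begin{equation}\label{L2}
\|\Ml f\|_{L^2(w)}\lesssim\|f\|_{L^2(w)}.
\end{equation}

Since $\Ml\ind{F}\le1$, estimate \eqref{LlogL} implies restricted weak type $(p,p)$ for every $p>1$. The strong type bounds then follow by Marcinkiewicz interpolation \cite[Theorem 1.4.19]{Gr}. So it is enough to prove \eqref{LlogL}, and we may assume that $F$ is bounded.

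Fix $0<\lambda<1$, and let $\Lambda\ge2$ be a parameter to be chosen. Then $\{\Ml\ind{F}>\lambda\}=V\cup V'$, where
$$
V=\bigcup_{k\in\ZZ}\big\{\sigma_{2^k}*\ind{F}>\lambda,\ w>\Lambda w_{2^k}\big\},\qquad
V'=\bigcup_{k\in\ZZ}\big\{\sigma_{2^k}*\ind{F}>\lambda,\ w\le\Lambda w_{2^k}\big\}.
$$

\subsection{The set $V$}
Let $R$ be a finite set of radii $2^k$, with all $k$ of the same parity, and let $U$ be the corresponding part of the union defining $V$. This set is bounded, so $w(U)<\infty$. Choose $\tau\colon\RR^n\to R$ so that
$$
(\sigma_{\tau(x)}*\ind{F})(x)>\lambda\quad\text{and}\quad w(x)>\Lambda w_{\tau(x)}(x),\qquad x\in U.
$$
We use the notation of Section \ref{sec:glob} with $g=\ind{U}$, and put $D=\sum_{s<t}G_sG_t$.

The hypothesis gives $G_t\le C_0w$ a.e., and hence $\Gamma^2\le C_0w\Gamma+2D$. At points where $\Gamma>2C_0w$ this implies $\Gamma^2\le4D$, so that $\Gamma\le2D/(C_0w)$. Therefore
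$$
\Gamma\le2C_0w+\frac{2D}{C_0w}\qquad\text{a.e.}
$$
In $R$ the relation $s<t$ implies $s\le t/4$. Thus Lemma \ref{lem:sep}, \eqref{L2} and Lemma \ref{lem:H}(b) give
$$
\int\frac Dw\lesssim\int_U\Ml(H\ind{U})\,w\lesssim w(U)^{1/2}\|H\ind{U}\|_{L^2(w)}\lesssim\Lambda^{-\varepsilon/2}w(U).
$$
Combining these two estimates with \eqref{dual}, we obtain
$$
\lambda w(U)\le\int_F\Gamma\le2C_0w(F)+C_1\Lambda^{-\varepsilon/2}w(U),
$$
where $C_1\ge1$ does not depend on $F$, $\lambda$, $\Lambda$ and $R$. We now fix
$$
\Lambda=(2C_1/\lambda)^{2/\varepsilon}.
$$
The last term can then be absorbed, and $w(U)\le4C_0\lambda^{-1}w(F)$. Letting $R$ exhaust each of the two parity classes, we conclude that
\begin{equation}\label{V}
w(V)\le8C_0\lambda^{-1}w(F).
\end{equation}

\subsection{The set $V'$}
Let $J$ be the least integer with $2^J\ge\Lambda/\lambda$. Then $1\le J\lesssim\log(2/\lambda)$. Put
$$
V'_m=\big\{x\in V':L_J\ind{F}(x)\le\lambda/2,\ 2^m<w(x)\le2^{m+1}\big\},\qquad m\in\ZZ.
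$$
Take $x\in V_m'$, and let $k$ be an index that places $x$ in $V'$. Then
\begin{equation}\label{high}
\sigma_{2^k}*(\ind{F}-\varphi_{2^{k-J}}*\ind{F})(x)>\lambda/2.
\end{equation}
The left-hand side involves only points $y\in F$ with $|y-x|\le2^{k+1}$. By \eqref{A1}, such points satisfy
$$
w(y)\ge c\,w_{2^k}(x)\ge c\,w(x)/\Lambda>c\,2^m/\Lambda.
$$
So in \eqref{high} we may replace $F$ by $F_m=F\cap\{w>c\,2^m/\Lambda\}$. This shows that $V_m'\subset\{S_J\ind{F_m}>\lambda/2\}$. By Chebyshev's inequality and Lemma \ref{lem:S},
$$
\sum_mw(V'_m)\lesssim\lambda^{-2}2^{-J}\sum_m2^m|F_m|\lesssim\lambda^{-2}2^{-J}\Lambda\,w(F)\le\lambda^{-1}w(F).
$$
Up to a null set, the rest of $V'$ lies in $\{L_J\ind{F}>\lambda/2\}$. Hence Lemma \ref{lem:L} gives $w(V')\lesssim J\lambda^{-1}w(F)$. Together with \eqref{V} this proves \eqref{LlogL}, and the proof of Theorem \ref{thm:A} is complete. \qed

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}, sufficiency parts}\label{sec:suf}

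\subsection{Theorem \ref{thm:B}, (c) implies (a)}
Let $\rho=2^k$ and let $R\subset[\rho,2\rho)$ be finite. For $s,t\in R$ we use \eqref{move}, Lemma \ref{lem:K}(a), and the relation $w_s(y)\simeq w_\rho(x)$ for $|x-y|<4\rho$, which follows from \eqref{A1}. We get
$$
\int\frac{G_sG_t}{w}\lesssim\int g_t\,(P_\rho g_s)\,w.
$$
Summing over $s$ and $t$ and applying Lemma \ref{lem:P}, we find that $\int\Gamma^2/w\lesssim\int g^2w$. By \eqref{norm}, the operators $M_{[2^k,2^{k+1})}$ are bounded on $L^2(w)$ uniformly in $k$. Proposition \ref{prop:glob} shows that $M$ is bounded on $L^2(w)$.

The case $p>2$ follows, since $(Mf)^p\le(M|f|^{p/2})^2$ by Jensen's inequality. The implication from (a) to (b) is trivial.

\subsection{Theorem \ref{thm:C}(a)}
Since $\Ml w\le Mw\lesssim w$ a.e., we have $w\in A_1$, as in Section \ref{sec:A}. By what was just proved, it suffices to verify \eqref{ball}.

Let $0<s\le r$ and $2r<|z-x|<3r$. The ball $B(x,s)$ is contained in the shell $\{y:||y-z|-|x-z||<s\}$. Integrating in polar coordinates about $z$, we get
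$$
w(B(x,s))\lesssim sr^{n-1}Mw(z).
$$
We average this over $z$, and use the hypothesis and doubling:
$$
\frac{w(B(x,s))}s\lesssim\frac1r\int_{B(x,3r)}Mw\lesssim\frac{w(B(x,r))}r.
$$
This is \eqref{ball}.

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}, necessity parts}\label{sec:nec}

\subsection{Theorem \ref{thm:B}, (b) implies (c)}
Let $0<s\le r$. For $t\in[2r,3r]$ put $F_t=\{y:||y-x|-t|<s\}$. Every sphere of radius $t$ with center in $B(x,s)$ lies in $F_t$, so $M\ind{F_t}=1$ on $B(x,s)$. Thus (b) gives $w(B(x,s))\lesssim w(F_t)$. Integrating in $t$, we obtain
$$
r\,w(B(x,s))\lesssim\int_{2r}^{3r}w(F_t)\,dt\le2s\,w(B(x,4r)),
$$
and \eqref{ball} follows by doubling.

\subsection{Counterexamples}
Write $x=(x_1,x')\in\RR\times\RR^{n-1}$, and let $d(x)$ be the distance from $x$ to the half-line $\{(x_1,0):x_1\ge0\}$.

\begin{lem}\label{lem:ex}
Let $n\ge2$, $0<a<n-1$ and $w=d^{-a}$.
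\begin{itemize}
\item[(a)] The weight $w$ belongs to $A_1$ and satisfies \eqref{ball}.
\item[(b)] If $a<n-3/2$, then $Mw\lesssim w$.
\item[(c)] If $M$ is of restricted weak type $(p,p)$ with respect to $w$, then
$$
p\ge\max\Big\{a+3-n,\ \frac{a+2}{n-1}\Big\}.
$$
\end{itemize}
\end{lem}

Taking $a$ close to $n-1$ in (a) and (c) gives the last assertion of Theorem \ref{thm:B}. Taking $a$ slightly below $n-3/2$ in (b) and (c) gives Theorem \ref{thm:C}(b).

\begin{proof}[Proof of Lemma \ref{lem:ex}]
\textbf{Item (a).} We claim that
$$
w_r(x)\simeq\max\{r,d(x)\}^{-a}.
$$
This is clear if $d(x)\ge2r$. Otherwise $|y'|\le d(y)\le3r$ on $B(x,r)$, and $\int_{B(x,r)}|y'|^{-a}\,dy\lesssim r^{n-a}$ because $a<n-1$. The claim gives $w_r\lesssim w$. It also gives \eqref{ball}, since $r^{n-1}\max\{r,d(x)\}^{-a}$ increases with $r$.

\smallskip
\noindent\textbf{Item (b).} If $t\le d(x)/2$, then $\sigma_t*w(x)\simeq w(x)$. For larger $t$ it suffices to show that $\sigma_t*w(x)\lesssim t^{-a}$.

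The image of $\sigma_1$ under $\omega\mapsto\omega'$ has density $c(1-|\omega'|^2)^{-1/2}$ on the unit ball of $\RR^{n-1}$. It follows that
$$
\sigma_1\big(\{\omega:|\omega'-z'|<\eta\}\big)\lesssim\eta^{n-3/2},\qquad z'\in\RR^{n-1},\quad0<\eta<1/4.
$$
Indeed, for $|z'|\le1/2$ the density is bounded on the relevant set. For $|z'|>1/2$, in polar coordinates the angular variable contributes $O(\eta^{n-2})$ and the radial one $O(\eta^{1/2})$. Since $d(y)\ge|y'|$ and $a<n-3/2$, summing over dyadic $\eta$ gives
$$
\sigma_t*w(x)\le t^{-a}\int|\omega'-x'/t|^{-a}\,d\sigma_1(\omega)\lesssim t^{-a}.
$$

\smallskip
\noindent\textbf{Item (c).} Let $\delta>0$ be small and let $C$ be a large absolute constant. First we use spheres passing near a common sphere of codimension two. Put
$$
F=\big\{|y_1|<C\delta,\ \big||y'|-1\big|<C\delta\big\},\qquad U=\{1<x_1<2,\ |x'|<\delta\}.
$$
Then $w(F)\simeq\delta^2$ and $w(U)\simeq\delta^{n-1-a}$. For $x\in U$ take $t=(1+x_1^2)^{1/2}$. The unit vectors $\omega$ with $|x_1+t\omega_1|<\delta$ form a set of $\sigma_1$ measure $\simeq\delta$. For them $|t\omega'|^2=t^2-t^2\omega_1^2=1+O(\delta)$, and so $x+t\omega\in F$. Hence $M\ind{F}\gtrsim\delta$ on $U$. The restricted weak type estimate forces $\delta^{p+n-1-a}\lesssim\delta^2$, that is, $p\ge a+3-n$.

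Next we use a Knapp example. Put
$$
F=\{|y_1+1|<C\delta,\ |y'|<C\delta^{1/2}\},\qquad U=\{1<x_1<2,\ |x'|<\delta^{1/2}\}.
$$
Since $d\simeq1$ on $F$, we have $w(F)\simeq\delta^{(n+1)/2}$, while $w(U)\simeq\delta^{(n-1-a)/2}$. For $x\in U$ take $t=x_1+1$. If $|\omega+e_1|<\delta^{1/2}$, then $0\le1+\omega_1<\delta/2$, and so $x+t\omega\in F$. Hence $M\ind{F}\gtrsim\delta^{(n-1)/2}$ on $U$. This forces $p(n-1)+n-1-a\ge n+1$, that is, $p\ge(a+2)/(n-1)$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:K}--\ref{lem:S}}\label{sec:lem}

\subsection{The radial kernel}

\begin{proof}[Proof of \eqref{ker} and of Lemma \ref{lem:K}]
Let $\omega,\tilde\omega$ be independent uniformly distributed unit vectors. The variable $u=\omega\cdot\tilde\omega$ has density $c(1-u^2)^{(n-3)/2}$, and $|t\omega+s\tilde\omega|^2=t^2+s^2+2tsu$. A change of variable gives \eqref{ker}.

By Heron's formula, the product of the two brackets in \eqref{ker} is $16\Delta^2$, where $\Delta$ is the area of the triangle with sides $t,s,|x|$. Since $2\Delta\le s|x|$ and $n\ge3$,
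$$
\sigma_t*\sigma_s(x)\lesssim\frac{1}{t^{n-2}s|x|}\,\ind{\{|t-s|<|x|<t+s\}}.
$$
This gives (a). If $s\le t/4$, the right-hand side is $\lesssim t^{1-n}s^{-1}\ind{\{||x|-t|<s\}}$. When $||x|-t|<s$, the ball $B(x,2s)$ contains $B(tx/|x|,s)$, and therefore $\sigma_t*\beta_{2s}(x)\gtrsim s^{-n}(s/t)^{n-1}$. This proves (b). Finally, \eqref{ker} shows that $\sigma_t*\sigma_t(x)\simeq t^{1-n}|x|^{-1}\ge t^{-n}$ for $0<|x|\le t$, which gives (c).
\end{proof}

\subsection{The operator $H$}

\begin{proof}[Proof of Lemma \ref{lem:H}]
For $s\le t$, by \eqref{A1},
$$
\int\beta_{2s}(z-y)\,\beta_{2t}(z-x)\,w(z)\,dz\lesssim t^{-n}w_s(y)\ind{\{|x-y|<4t\}}.
$$
We expand $(Hg)^2$, order the radii by symmetry, and use $t^nw_t(x)\simeq w(B(x,4t))$. With $B_x=B(x,4\tau(x))$, this gives
\begin{equation}\label{HH}
\int(Hg)^2w\lesssim\int g(x)\bigg(\frac1{w(B_x)}\int_{B_x\cap\{\tau\le\tau(x)\}}gw\bigg)w(x)\,dx.
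\end{equation}
The expression in parentheses is at most $\mathcal M_wg(x)$, and (a) follows.

Now let $g=\ind{U}$, with $U$ as in (b). If $y\in U\cap B_x$ and $\tau(y)\le\tau(x)$, then \eqref{A1} gives
$$
w(y)>\Lambda w_{\tau(y)}(y)\gtrsim\Lambda\frac{w(B_x)}{|B_x|}.
$$
By \eqref{RH}, the set of such $y$ has $w$-measure at most
$$
C\Big(\Lambda\frac{w(B_x)}{|B_x|}\Big)^{-\varepsilon}\int_{B_x}w^{1+\varepsilon}\lesssim\Lambda^{-\varepsilon}w(B_x).
$$
Inserting this into \eqref{HH} proves (b).
\end{proof}

\subsection{The operator $P_\rho$}

\begin{proof}[Proof of Lemma \ref{lem:P}]
Below, $Q$ and $Q_0$ denote dyadic cubes of side at most $4\rho$, and $\widehat Q$ is the dyadic ancestor of $Q$ of side $4\rho$. Put $\Theta(Q)=w(Q)/\ell(Q)$. By \eqref{ball} and doubling, $\Theta(Q)\lesssim\Theta(\widehat Q)$. Moreover, $\rho^{n-1}w_\rho(x)\simeq\Theta(\widehat Q)$ for $x\in Q$.

For $0<|x-y|<4\rho$ we have $|x-y|^{-1}\le2\sum_Q\ell(Q)^{-1}\ind{Q}(x)\ind{3Q}(y)$. Consequently,
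$$
\int g\,(P_\rho g)\,w\lesssim\sum_Q\frac{1}{\ell(Q)\Theta(\widehat Q)}\Big(\int_{3Q}gw\Big)^2\lesssim\sum_Qa_Q\inf_Q(\mathcal M_wg)^2,\qquad a_Q=w(Q)\frac{\Theta(Q)}{\Theta(\widehat Q)}.
$$
We claim that
\begin{equation}\label{carl}
\sum_{Q\subset Q_0}a_Q\lesssim w(Q_0).
\end{equation}
Given \eqref{carl}, we apply it to the maximal cubes contained in a level set of $(\mathcal M_wg)^2$ and integrate over the levels. This bounds the last sum by $C\int(\mathcal M_wg)^2w\lesssim\int g^2w$, as required.

To prove \eqref{carl}, note that $a_Q\lesssim w(Q)\Theta(Q)^\varepsilon\,\Theta(\widehat Q_0)^{-\varepsilon}$ for $Q\subset Q_0$. Fix $i\ge0$ and sum over the cubes $Q\subset Q_0$ of side $\ell=2^{-i}\ell(Q_0)$. By Jensen's inequality and \eqref{RH},
\begin{align*}
\sum_Qw(Q)\Theta(Q)^\varepsilon&=\ell^{\varepsilon(n-1)}\sum_Q|Q|\Big(\frac{w(Q)}{|Q|}\Big)^{1+\varepsilon}\le\ell^{\varepsilon(n-1)}\int_{Q_0}w^{1+\varepsilon}\\
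&\lesssim2^{-i\varepsilon(n-1)}w(Q_0)\Theta(Q_0)^\varepsilon.
\end{align*}
Summing over $i$ and using $\Theta(Q_0)\lesssim\Theta(\widehat Q_0)$, we get \eqref{carl}.
\end{proof}

\subsection{The operators $L_J$ and $S_J$}

\begin{proof}[Proof of Lemma \ref{lem:L}]
By the hypotheses, $\sigma_{2^k}*\beta_r*w\lesssim\sigma_{2^k}*w\lesssim w$ a.e. Hence
\begin{equation}\label{L1}
\|\sigma_{2^k}*\beta_r*h\|_{L^1(w)}\lesssim\|h\|_{L^1(w)},\qquad k\in\ZZ,\quad r>0.
\end{equation}
Take the Calder\'on--Zygmund decomposition of $f$ with respect to Lebesgue measure at height $2^{-n-1}\lambda$. Thus $f=f_0+\sum_Qb_Q$, where $0\le f_0\le\lambda/2$ a.e., the cubes $Q$ are disjoint, and each $b_Q$ is supported in $Q$ and has mean zero. Clearly $L_Jf_0\le\lambda/2$. The $A_1$ condition gives
$$
w(5Q)\lesssim\frac{w(Q)}{\lambda|Q|}\int_Qf\lesssim\frac1\lambda\int_Qfw,\qquad\|b_Q\|_{L^1(w)}\lesssim\int_Qfw.
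$$
It is therefore enough to show that
$$
\sum_k\int_{\RR^n\setminus5Q}\big|\sigma_{2^k}*\varphi_{2^{k-J}}*b_Q\big|\,w\lesssim J\|b_Q\|_{L^1(w)}.
$$

The terms with $2^k\le\ell(Q)$ vanish, by support considerations. There are $O(J)$ terms with $\ell(Q)<2^k\le2^J\sqrt n\,\ell(Q)$. Each of them is $\lesssim\|b_Q\|_{L^1(w)}$ by \eqref{L1}, since $\varphi_r\lesssim\beta_r$. For the remaining terms $r=2^{k-J}$ exceeds the diameter of $Q$, and the cancellation of $b_Q$ gives
$$
|\varphi_r*b_Q|\lesssim\frac{\ell(Q)}{r}\,\beta_{2r}*|b_Q|.
$$
By \eqref{L1}, these terms are dominated by a geometric series with sum $\lesssim\|b_Q\|_{L^1(w)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:S}]
We have $|\widehat{\sigma_1}(\xi)|^2\lesssim|\xi|^{-1}$ and $|1-\widehat\varphi(\xi)|\lesssim\min\{1,|\xi|\}$. Thus, for $\xi\ne0$,
$$
\sum_k|\widehat{\sigma_1}(2^k\xi)|^2\,|1-\widehat\varphi(2^{k-J}\xi)|^2\lesssim\sum_k\frac{\min\{1,2^{-J}|2^k\xi|\}^2}{|2^k\xi|}\lesssim2^{-J}.
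$$
The lemma follows from Plancherel's theorem.
\end{proof}

\end{document}
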